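# The orbit method for semibounded representations of solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb and Zellner showed that an oscillator group has non-trivial semibounded unitary representations exactly when it has non-trivial semi-equicontinuous coadjoint orbits. We strengthen this existence criterion to an orbit correspondence, valid for every 1-connected solvable locally convex Lie group with an exponential function. The momentum sets of the irreducible semibounded representations are precisely the closed convex hulls of the semi-equicontinuous orbits. Once a Hamiltonian is chosen, each such hull belongs to exactly one irreducible representation with a ground state. All factor representations with the same momentum set are parametrized by finite energy representations of the canonical commutation relations. We assume nothing about spectra, separability or derived length. Without solvability even the existence criterion is false.

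## Introduction

Let $G$ be a Lie group modelled on a locally convex space, with Lie algebra $\mathfrak g$ and a smooth exponential function. A unitary representation $(\pi,\mathcal K)$ is *smooth* if its space $\mathcal K^\infty$ of smooth vectors is dense. Write $\pi(\exp ty)=e^{itH_\pi(y)}$. Each unit vector $\psi\in\mathcal K^\infty$ has a *momentum* $y\mapsto\langle H_\pi(y)\psi,\psi\rangle$ in the topological dual $\mathfrak g'$. The weak-$*$ closed convex hull of these functionals is the *momentum set* $I_\pi$. For $C\subseteq\mathfrak g'$ put $s_C(y)=-\inf_{\lambda\in C}\lambda(y)$, so that
$$s_\pi(y):=s_{I_\pi}(y)=-\inf\operatorname{Spec}H_\pi(y).$$
The set $C$ is *semi-equicontinuous* if $s_C$ is bounded on a non-empty open set, and $\pi$ is *semibounded* if $I_\pi$ is semi-equicontinuous. Such a momentum set is a union of semi-equicontinuous coadjoint orbits. One wants to know which orbits occur, and how much of $\pi$ they determine.

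Neeb and Zellner [NZ13] proved that these orbits are points if $\mathfrak g$ is nilpotent or 2-step solvable. For the 3-step solvable oscillator groups $\operatorname{Heis}(V,\omega)\rtimes\mathbb R$, they proved that a non-trivial semi-equicontinuous orbit exists if and only if some semibounded representation is non-trivial on $[\mathfrak g,\mathfrak g]$ ([NZ13, Thm. 5.9]). Zellner then studied the support functions and the classification problem for these groups. He showed that the irreducible positive energy representations are Fock representations if there is a spectral gap, and that the classification is wild in general ([Ze14], [Ze15]; see the survey [Ne15]).

Momentum sets generated by a single orbit are also known for particular infinite dimensional groups [Ne10a]. In finite dimensions they go back to Wildberger [Wi89] and Arnal–Ludwig [AL92], and the finite dimensional semibounded theory is in [Ne00]. We know of no earlier result of this kind for general infinite dimensional solvable groups.

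Let $G$ be 1-connected and solvable. Our main results (Theorems 5.4 and 5.6) are the following.

1. The map $\overline{\mathcal O}\mapsto\overline{\operatorname{conv}}\,\mathcal O$ is a bijection from the closures of semi-equicontinuous orbits onto the momentum sets of irreducible semibounded representations.
2. If $s_{\mathcal O}$ is bounded near $x$, there is a unique irreducible representation $\pi_{\mathcal O,x}$ with momentum set $\overline{\operatorname{conv}}\,\mathcal O$ in which $x$ has a ground state.
3. If its ground state energy is isolated, $\pi_{\mathcal O,x}$ is the only irreducible representation with this momentum set. Otherwise there are at least continuum many.
4. The factor representations with this momentum set correspond bijectively to the factorial Weyl systems of finite energy for one positive operator $A$ determined by $(\mathcal O,x)$.

These results cannot be obtained by passing to 3-step solvable quotients, because arbitrarily large derived lengths occur (Example 3.5). Example 3.6 shows that solvability cannot be dropped.

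The proofs go by induction along the derived series. The last term on which an orbit varies behaves like a Heisenberg algebra. As in [NZ13], the polar decomposition of $\operatorname{ad}x$ gives a complex structure on a completion of it. The central point is that solvability forces this structure to be invariant under all of $G$ (Theorem 2.4). We can then split off a Fock factor, in analogy with the metaplectic factorization of [Ne00]. For the converse we must split off factors that are not of Fock type. Here we use infrared cutoffs, a familiar device for massless fields (cf. [Ro70], [DFG84]).

**Conventions.** All Lie groups have a smooth exponential function. The derived series is $\mathfrak g^{(0)}=\mathfrak g$, $\mathfrak g^{(k+1)}=[\mathfrak g^{(k)},\mathfrak g^{(k)}]$, and *solvable* means that it reaches $0$. Closures in $\mathfrak g'$ are weak-$*$ closures. Scalar products are linear in the first argument. We use two facts without further comment:

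- A dense subspace of the domain of the generator of a $C_0$-group, invariant under the group, is a core ([EN00, Prop. II.1.7]).
- A vector $\psi$ in a unitary representation is smooth if $g\mapsto\langle\pi(g)\psi,\psi\rangle$ is smooth ([Ne10b, Thm. 7.2]).

## 1 Energy estimates

In a semibounded representation one generator controls all the others. This section records the consequences for smoothness.

**Remark 1.1.** Let $C\neq\emptyset$ be semi-equicontinuous, and let $B(C)^0$ be the set of points near which $s_C$ is bounded. This is an open convex cone, so it spans $\mathfrak g$. For $x\in B(C)^0$ choose $c$ and a symmetric convex $0$-neighborhood such that $\lambda(x+u)+c\geq1$ for all $u$ in it and all $\lambda\in C$. Its gauge $p$ satisfies
$$|\lambda(y)|\leq p(y)(\lambda(x)+c)\qquad(\lambda\in C,\ y\in\mathfrak g).\tag{1}$$
If $C$ is closed, the sets $\{\lambda\in C:\lambda(x)\leq R\}$ are therefore compact. Hence $x$ has a *minimizer* on $C$, that is, a point where $\lambda(x)$ is minimal.

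The next lemma is essentially Zellner's smooth vector theorem ([NSZ17, Thm. 3.4]). We prove the form that we need.

**Lemma 1.2.** *Let $(\pi,\mathcal K)$ be semibounded, $x\in B(I_\pi)^0$ and $H=H_\pi(x)$. Then $\mathcal K^\infty=\mathcal D^\infty(H)$, and $G$ acts smoothly on this Fréchet space. If $P$ is the spectral projection of $H$ for a bounded interval, then $g\mapsto\pi(g)P$ is smooth in the operator norm.*

*Proof.* Put $\Lambda=H+c\geq1$. For $\psi\in\mathcal K^\infty$, (1) and the commutation relations give
$$\|\Lambda^{-1/2}H_\pi(y)\psi\|\leq p(y)\|\Lambda^{1/2}\psi\|,\qquad \Lambda H_\pi(y)\psi=H_\pi(y)\Lambda\psi-iH_\pi([x,y])\psi.\tag{2}$$
By iteration, $d\pi:\mathfrak g\times\mathcal K^\infty\to\mathcal K^\infty$ is continuous for the topology of $\mathcal D^\infty(H)$. The subspace $\mathcal K^\infty$ is dense in $\mathcal D^\infty(H)$ by [NZ13, Lemma 4.1(b)]. So $d\pi$ extends continuously, and the identity
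$$\pi(g_1)\psi-\pi(g_0)\psi=\int_0^1\pi(g_t)\,d\pi(g_t^{-1}\dot g_t)\psi\,dt\tag{3}$$
for smooth paths extends to $\psi\in\mathcal D^\infty(H)$.

Thus $(g,\psi)\mapsto\pi(g)\psi\in\mathcal K$ is $C^1$. Its derivative is expressed through the map itself and $d\pi$, so it is smooth. Smoothness as a map into $\mathcal D^\infty(H)$ follows from $H^k\pi(g)\psi=\pi(g)H_\pi(\operatorname{Ad}(g)^{-1}x)^k\psi$.

Finally, $d\pi(y_1)\cdots d\pi(y_n)P$ is a norm continuous multilinear function of the $y_j$. Applying (3) to line segments in a chart shows that the maps $\pi(g)d\pi(y_1)\cdots d\pi(y_n)P$ are norm continuous. It then shows that they are the iterated left invariant derivatives of $\pi(g)P$ in norm. ∎

**Lemma 1.3.** *In the situation of Lemma 1.2, let $\sigma_n$ be normal states of $B(\mathcal K)$ with $\sigma_n(P)=1$, and suppose that $f(g)=\lim_n\sigma_n(\pi(g))$ exists for all $g$. Then $f$ is smooth, and $t\mapsto f(\exp ty)$ is the characteristic function of a probability measure on $\{r\in\mathbb R:r\geq-s_\pi(y)\}$.*

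*Proof.* A weak-$*$ cluster point $\sigma$ of the $\sigma_n$ satisfies $f(g)=\sigma(\pi(g)P)$, which is smooth. The second assertion follows from Lévy's continuity theorem. ∎

## 2 Invariant complex structures

In this section $G$ is connected and solvable. We turn the action of $G$ on a suitable term of its derived series into a unitary representation.

**Definition 2.1.** A set $C\subseteq\mathfrak g'$ is *constant on* a subspace if all its elements have the same restriction to that subspace. The *depth* of $C$ is the least $k$ such that $C$ is constant on $\mathfrak g^{(k)}$.

Fix a non-empty invariant semi-equicontinuous set $C$, and $x,p,c$ as in Remark 1.1. Put $m=-s_C(x)$. Let $\mathfrak n$ be a term of the derived series such that $C$ is constant on $[\mathfrak n,\mathfrak n]$. For $v,w\in\mathfrak n$, $y\in\mathfrak g$ and any $\lambda\in C$ put
$$\omega(v,w)=\lambda([v,w]),\qquad Q_y(v,w)=\omega([y,v],w).$$
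The form $\omega$ is $G$-invariant, so $Q_y$ is symmetric. Since $C$ annihilates $[\mathfrak g,[\mathfrak n,\mathfrak n]]$, we have $Q_w=0$ for $w\in\mathfrak n$. The following estimates extend those of [NZ13, §2].

**Lemma 2.2.** *For $\lambda\in C$, $v\in\mathfrak n$ and $y\in\mathfrak g$:*

(a) $(\operatorname{Ad}^*(\exp v)\lambda)(y)=\lambda(y)+\lambda([y,v])+\frac12Q_y(v,v)$.

(b) *$Q_y\geq0$ if $y\in B(C)^0$, and always $|Q_y(v,v)|\leq p(y)Q_x(v,v)$.*

(c) $\lambda([x,v])^2\leq2(\lambda(x)-m)Q_x(v,v)$.

(d) *$|\lambda([y,v])|\leq p(y)(\lambda(x)+c+1)Q_x(v,v)^{1/2}$. In particular, if $Q_x=0$, then $C$ annihilates $[\mathfrak g,\mathfrak n]$.*

*Proof.* The second derivative of $t\mapsto(\operatorname{Ad}^*(\exp tv)\lambda)(y)$ is the constant $Q_y(v,v)$. This gives (a). For $y\in B(C)^0$ this polynomial is bounded below, so $Q_y\geq0$. For $y=x$ it is bounded below by $m$, which gives (c).

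Now apply (1) to $\operatorname{Ad}^*(\exp tv)\lambda$. Letting $t\to\infty$ gives the bound in (b). Adding the inequalities for $t=\pm1$ gives
$$2|\lambda([y,v])|\leq p(y)\big(2\lambda(x)+2c+Q_x(v,v)\big),$$
and (d) follows by scaling $v$. ∎

Let $(E,(\cdot,\cdot))$ be the real Hilbert space obtained from $(\mathfrak n,Q_x)$ by separation and completion. Write $|\cdot|$ for its norm and $q:\mathfrak n\to E$ for the canonical map. By Lemma 2.2 there are continuous linear maps $T:\mathfrak g\to B(E)$ and $L_\lambda:\mathfrak g\to E$ with
$$(T_yqv,qw)=Q_y(v,w),\qquad(L_\lambda(y),qv)=\lambda([y,v]).$$
Here $T_x=1$, and $\eta=L_\lambda|_{\mathfrak n}$ does not depend on $\lambda$.

Put $\rho(g)qv=q\operatorname{Ad}(g)v$. Then $\|\rho(g)\|^2\leq p(\operatorname{Ad}(g)^{-1}x)$, so $\rho$ is a locally bounded, strongly continuous representation on $E$. The definitions give
$$\rho(g)^\top T_y\rho(g)=T_{\operatorname{Ad}(g)^{-1}y},\qquad\eta\operatorname{Ad}(g)=\rho(g)^{-\top}\eta,\qquad\eta[y,v]=T_yqv.\tag{4}$$
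In particular $\rho(\exp tx)=e^{tD}$ is orthogonal, and $q\mathfrak n$ is a core for its skew-adjoint generator $D$.

**Lemma 2.3.** (a) *$D\eta=q$, and $D$ is injective.*

(b) *$\rho(g)^{-\top}$ preserves $\mathcal D(D)$, and $D\rho(g)^{-\top}=\rho(g)D$.*

(c) *A closed $\rho(G)$-invariant subspace $F$ reduces $D$, and $F^\perp$ is also invariant.*

*Proof.* (a) Differentiating $\eta\operatorname{Ad}(\exp tx)w=e^{tD}\eta w$ gives $D\eta w=\eta[x,w]=qw$. So $D$ has dense range and is therefore injective.

(b) By (a) and (4) the identity holds on $\eta\mathfrak n$, which contains the core $q\mathfrak n$. It extends because $D$ is closed.

(c) $F$ is invariant under $e^{tD}$, so it reduces $D$. The space $F^\perp$ is invariant under $\rho(g)^{-\top}$. By (b), $\rho(g)$ maps the dense subspace $D(F^\perp\cap\mathcal D(D))$ of $F^\perp$ into $F^\perp$. ∎

In the polar decomposition $D=JA$, the operator $A$ is positive and injective, and $J$ is an orthogonal complex structure commuting with $A$.

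**Theorem 2.4.** *$J$ commutes with $\rho(G)$.*

*Proof.* Let $F_0$ be the closed span of all closed invariant subspaces on which $J$ commutes with $\rho(G)$. Suppose that the invariant subspace $F=F_0^\perp$ is non-zero.

For $e\in F$ put $\lambda_e(y)=(T_ye,e)$. The set $X=\{\lambda_e:e\in F\}$ is invariant by (4). It is non-negative on $B(C)^0$, so it is semi-equicontinuous with $x\in B(X)^0$. As $\lambda_e(x)=|e|^2$ and $\mathfrak g$ is solvable, there is a largest $k$ such that $X$ does not annihilate $\mathfrak g^{(k)}$. Lemma 2.2(d), applied to $X$ and $\mathfrak g^{(k)}$, shows that $X$ annihilates $[\mathfrak g,\mathfrak g^{(k)}]$. Hence each $\lambda_e|_{\mathfrak g^{(k)}}$ is $G$-invariant.

We claim that there is $z\in\mathfrak g^{(k)}$ at which the $\lambda_e$ are all non-negative and not all zero. For $k=0$ take $z=x$. For $k>0$, Lemma 2.2 applies to the orbit of each $\lambda_e$ and the ideal $\mathfrak g^{(k-1)}$. It gives
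$$\lambda_e([[x,v],v])\geq0\qquad(v\in\mathfrak g^{(k-1)}).$$
By part (d), equality for all $v$ forces $\lambda_e(\mathfrak g^{(k)})=0$. So a suitable $z=[[x,v],v]$ works.

Let $S$ be the compression of $T_z$ to $F$. Then $0\neq S\geq0$. The invariance of $\lambda_e|_{\mathfrak g^{(k)}}$ gives $S\rho(g)=\rho(g)^{-\top}S$ on $F$. In particular $S$ commutes with $e^{tD}$. Thus $DS$ is skew-adjoint on its natural domain, and its polar part is $JP$, where $P$ is the support projection of $S$.

By Lemma 2.3(b), $DS\rho(g)=\rho(g)DS$. So $\rho(g)$ commutes with the bounded Borel functions of $DS$, including $JP$ and $P=-(JP)^2$. Hence $0\neq PF\subseteq F_0$, a contradiction. ∎

Let $\mathcal V=\mathcal D(D^{-1})\subseteq E$, with the graph norm and with $J$ as multiplication by $i$. Put $\omega(v,e)=(D^{-1}v,e)$ for $v\in\mathcal V$ and $e\in E$. By Lemma 2.3(a), $\omega(qv,qw)=\omega(v,w)$. Let $\mathcal H$ be the completion of $\mathcal V$ for the scalar product
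$$\langle v,w\rangle=\tfrac12\big(\omega(Jv,w)+i\omega(v,w)\big),\qquad\|v\|^2=\tfrac12(A^{-1}v,v).$$
By the spectral theorem, $A$ induces an injective positive selfadjoint operator on $\mathcal H$, again denoted $A$, and
$$\mathcal V=\mathcal D(A^{1/2})\cap\mathcal D(A^{-1/2})\subseteq\mathcal H,\qquad|v|^2=2\|A^{1/2}v\|^2.\tag{5}$$

**Definition 2.5.** For any injective positive selfadjoint operator $A$ on a Hilbert space $\mathcal H$, define $\mathcal V$ by (5). A unitary $U$ is *tame* if $U\mathcal V=\mathcal V$ and there is a $\kappa$ such that, for $v,w\in\mathcal V$,
$$\|A^{1/2}U^{\pm1}v\|\leq\kappa\|A^{1/2}v\|,\qquad|\langle(U-1)v,w\rangle|\leq\kappa\|A^{1/2}v\|\,\|A^{1/2}w\|.$$
The tame unitaries form a group containing all $e^{itA}$.

**Proposition 2.6.** (a) *$q[x,\mathfrak n]$ is dense in $\mathcal V$, and $\rho$ is locally bounded and strongly continuous on $\mathcal V$.*

(b) *$\rho|_{\mathcal V}$ extends to a semibounded representation $U$ on $\mathcal H$ by tame unitaries. Moreover $x\in B(I_U)^0$, $H_U(x)=A$ and $U(\exp\mathfrak n)=\{1\}$.*

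(c) *$\langle H_U(y)e,e\rangle=\frac12(T_ye,e)$ for $e\in\mathcal V^\infty:=\mathcal V\cap\mathcal H^\infty$.*

*Proof.* We have $q[x,\mathfrak n]=Dq\mathfrak n$, and $q\mathfrak n$ is a core for $D$. Also
$$D^{-1}\rho(g)=\rho(g)^{-\top}D^{-1}=T_{\operatorname{Ad}(g)x}\rho(g)D^{-1}.$$
This proves (a) and shows that $\rho$ preserves $\omega$. By Theorem 2.4 it extends to a unitary representation $U$.

The map $q:\mathfrak n\to\mathcal V$ is continuous, so $q\mathfrak n$ is a dense invariant space of smooth vectors. It is therefore a core for every $H_U(y)$. On $q\mathfrak n$, (c) is the definition of $T_y$. Hence $H_U\geq0$ on $B(C)^0$ and $H_U=0$ on $\mathfrak n$. By (1), both sides of (c) are continuous in the graph norm of $A$, so (c) holds on $\mathcal V^\infty$.

The first tameness estimate is the boundedness of $\rho(g)^{\pm1}$ on $E$. For the second, take a smooth path from $1$ to $g$ and put $\xi_t=\dot g_tg_t^{-1}$. By (4),
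$$\omega\big((U(g)-1)v,w\big)=\int_0^1(T_{\xi_t}\rho(g_t)v,w)\,dt\qquad(v\in q\mathfrak n,\ w\in\mathcal V).$$
This is bounded by a constant times $|v||w|$. Apply it to $w$ and $Jw$, and use (a). ∎

## 3 Fock representations attached to orbits

We now split a semi-equicontinuous orbit into a quadratic part and an orbit of smaller depth. Quantizing the quadratic parts one after another produces $\pi_{\mathcal O,x}$.

### 3.1 Splitting off a Fock factor

The symmetric Fock space $\mathcal F(\mathcal H)$ is the closed span of vectors $\varepsilon(v)$ with $\langle\varepsilon(v),\varepsilon(w)\rangle=e^{\langle v,w\rangle}$. Its vacuum is $\Omega=\varepsilon(0)$. For a contraction $S$ and $v\in\mathcal H$ put
$$\Gamma(S)\varepsilon(w)=\varepsilon(Sw),\qquad W(v)\varepsilon(w)=e^{-\|v\|^2/2-\langle w,v\rangle}\varepsilon(v+w).$$
The $W(v)$ form a strongly continuous irreducible family satisfying the Weyl relations
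$$W(v)W(w)=e^{i\operatorname{Im}\langle v,w\rangle}W(v+w).$$
Let $\mathcal G(A)$ be the group of all operators $\zeta W(v)\Gamma(U)$ with $|\zeta|=1$, $v\in\mathcal V$ and $U$ tame.

Keep the setting of Section 2, and fix $\mu\in C$ with $\mu([x,\mathfrak n])=0$. By Lemma 2.2(c), any minimizer of $x$ has this property. Put $\ell=L_\mu$ and $\beta(y)=\ell([x,y])$. Note that $\ell(x)=0$.

**Lemma 3.1.** *We have $\beta=D\ell$. There is a unique map $b:G\to\mathcal V$ with*
$$\mu(\operatorname{Ad}(g)^{-1}w)-\mu(w)=\omega(qw,b(g))\qquad(w\in\mathfrak n).\tag{6}$$
*It is smooth as a map into $\mathcal H$, has derivative $\beta$ at $1$, and takes values in $\mathcal V^\infty$. Moreover*
$$b(gh)=b(g)+U(g)b(h),\qquad b(\exp tx)=0,\qquad b(\exp w)=qw\quad(w\in\mathfrak n).$$

*Proof.* Since $\exp(\mathbb Rx)$ fixes $\mu|_{\mathfrak n}$, we have $\ell\operatorname{Ad}(\exp tx)=e^{tD}\ell$. Thus $\beta=D\ell$ maps $\mathfrak g$ continuously into $\mathcal V$. It intertwines $\operatorname{Ad}(\exp tx)$ with $e^{itA}$, so it is also continuous into $\mathcal D^\infty(A)=\mathcal H^\infty$. Further, $\omega(\beta(y),qw)=\mu([y,w])$.

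Differentiating the left side of (6) along a path from $1$ to $g$ shows that
$$b(g)=\int_0^1U(g_t)\beta(g_t^{-1}\dot g_t)\,dt\in\mathcal V$$
is a solution. It is unique because $q\mathfrak n$ is dense. Uniqueness gives the three identities.

The left invariant derivative of $b$ is $(g,y)\mapsto U(g)\beta(y)$, which is smooth by Lemma 1.2. So $b$ is smooth, and $U(h)b(g)=b(hg)-b(h)$ is smooth in $h$. ∎

The group $G$ acts affinely on $E$ by $g\cdot e=\rho(g)e+b(g)$, preserving $\mathcal V^\infty$. Let $\widehat G=\mathbb R\times G$ with the product
$$(s,g)(t,h)=\big(s+t+\operatorname{Im}\langle b(g),U(g)b(h)\rangle,\ gh\big).$$
This is a solvable Lie group, 1-connected if $G$ is. Its exponential function is
$$\exp(t,y)=\Big(t+\int_0^1\operatorname{Im}\langle b(\exp sy),U(\exp sy)\beta(y)\rangle\,ds,\ \exp y\Big).$$
Put $\hat x=(0,x)$ and $\widehat{\mathfrak n}=\mathbb R\times\mathfrak n$, and regard $\mathfrak g'$ as a subspace of $\widehat{\mathfrak g}{}'$. Define a representation of $\widehat G$ and a weak-$*$ continuous map $\Psi:E\to\widehat{\mathfrak g}{}'$ by
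$$\pi_F(t,g)=e^{it}W(b(g))\Gamma(U(g))\in\mathcal G(A),\qquad\Psi(e)(t,y)=t+(\ell(y),e)+\tfrac12(T_ye,e).$$
Then $\pi_F(\exp(0,w))=W(qw)$ for $w\in\mathfrak n$, and $H_{\pi_F}(\hat x)=d\Gamma(A)$. All these objects depend only on $\mathfrak n$, $x$ and $\mu|_{\mathfrak n}$.

**Proposition 3.2.** (a) *$\pi_F$ is smooth, $\Omega$ has momentum $\Psi(0)$, the map $\Psi$ is equivariant, and $s_{\pi_F}=s_{\Psi(E)}$.*

(b) *The orbit of $\mu-\Psi(0)$ is constant on $\widehat{\mathfrak n}$.*

(c) *If the orbit $\mathcal O_\nu$ of $\nu\in\widehat{\mathfrak g}{}'$ is constant on $\widehat{\mathfrak n}$, then $\overline{\mathcal O_{\Psi(e)+\nu}}=\overline{\Psi(E)+\mathcal O_\nu}$ for every $e\in E$.*

*Proof.* (a) For $e,f\in\mathcal V^\infty$,
$$\langle\pi_F(t,g)\varepsilon(e),\varepsilon(f)\rangle=\exp\Big(it-\tfrac12\|b(g)\|^2-\langle U(g)e,b(g)\rangle+\langle g\cdot e,f\rangle\Big).$$
So these $\varepsilon(e)$ span a dense invariant space of smooth vectors. Differentiation gives $\langle H_{\pi_F}(t,y)\varepsilon(e),\varepsilon(f)\rangle=K(e,f)e^{\langle e,f\rangle}$, where
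$$K(e,f)=t+i\langle e,\beta(y)\rangle-i\langle\beta(y),f\rangle+\langle H_U(y)e,f\rangle.$$
Since $K(e,e)=\Psi(e)(t,y)$, the normalized vector $\varepsilon(e)$ has momentum $\Psi(e)$. By density of $\mathcal V^\infty$ in $E$, the map $\Psi$ is equivariant and $s_{\Psi(E)}\leq s_{\pi_F}$.

Conversely, suppose that $K(e,e)\geq r$ for all $e$. The kernel $K-r$ is the restriction to $\{1\}\times\mathcal V^\infty$ of a hermitian form on $\mathbb C\oplus\mathcal V^\infty$. By homogeneity this form is positive semidefinite. By Schur's product theorem, so is the kernel $(K(e,f)-r)e^{\langle e,f\rangle}$. Hence $H_{\pi_F}(t,y)\geq r$ on a core.

(b) By (6), the value of $\operatorname{Ad}^*(g)\mu-\Psi(b(g))$ at $(t,w)\in\widehat{\mathfrak n}$ is $\mu(w)-t$.

(c) The orbit $\mathcal O_\nu$ annihilates $[\widehat{\mathfrak g},\widehat{\mathfrak n}]$, so $\exp\widehat{\mathfrak n}$ fixes it pointwise. For $w\in\mathfrak n$ and $\hat g=(t,g)$ we obtain
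$$\operatorname{Ad}^*\big(\exp(0,w)\hat g\big)(\Psi(e)+\nu)=\Psi(g\cdot e+qw)+\operatorname{Ad}^*(\hat g)\nu.$$
The assertion follows because $q\mathfrak n$ is dense in $E$. ∎

### 3.2 The representation of an orbit

**Theorem 3.3** (Existence Theorem). *Let $G$ be 1-connected and solvable, $\mathcal O$ a semi-equicontinuous coadjoint orbit, and $x\in B(\mathcal O)^0$.*

(a) *There is exactly one minimizer $\mu$ of $x$ on $\overline{\operatorname{conv}}\,\mathcal O$, and $\overline{\mathcal O_\mu}=\overline{\mathcal O}$.*

(b) *There are an injective positive selfadjoint operator $A_{\mathcal O,x}$ and an irreducible smooth representation $\pi=\pi_{\mathcal O,x}:G\to\mathcal G(A_{\mathcal O,x})$ with*
$$I_\pi=\overline{\operatorname{conv}}\,\mathcal O,\qquad H_\pi(x)=\mu(x)+d\Gamma(A_{\mathcal O,x}).$$

*Proof.* We use induction on the depth $k$ of $\mathcal O$, for all groups simultaneously. If $k=0$, then $\mathcal O=\{\mu\}$ and $\mu$ annihilates commutators. So $i\mu$ integrates to a character $\pi_{\mathcal O,x}$, acting on $\mathcal F(\{0\})=\mathbb C$. For $k>0$ apply Section 2 with $C=\overline{\mathcal O}$ and $\mathfrak n=\mathfrak g^{(k-1)}$.

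(a) We show that some $\mu$ satisfies
$$\overline{\mathcal O_\mu}=\overline{\mathcal O}\quad\text{and}\quad s_{\mathcal O}(x+ty)=-\mu(x+ty)+O(t^2)\quad\text{for each }y.\tag{7}$$
Then $\mu$ is a minimizer. Any minimizer $\mu'$ satisfies $t\mu'(y)\geq t\mu(y)+O(t^2)$ for both signs of $t$, so $\mu'=\mu$.

For $\lambda\in C$ and $e\in E$ put
$$(\lambda*e)(y)=\lambda(y)+(L_\lambda(y),e)+\tfrac12(T_ye,e).$$
By Lemma 2.2(a) and density, $\lambda*e\in C$. By (4), $L_{\lambda*e}(y)=L_\lambda(y)+T_ye$, so $(\lambda*e)*e'=\lambda*(e+e')$.

Take $\lambda\in\mathcal O$, and put $e=L_\lambda(x)$ and $\mu_1=\lambda*(-e)$. Then $\mu_1([x,\mathfrak n])=0$. Construct $\widehat G$ and $\Psi$ from $\mu_1$, and put $\nu_1=\mu_1-\Psi(0)$. Since $\lambda=\Psi(e)+\nu_1$, Proposition 3.2 gives
$$\overline{\mathcal O}=\overline{\Psi(E)+\mathcal O_{\nu_1}}.$$
The orbit $\mathcal O_{\nu_1}\subseteq\overline{\mathcal O}-\Psi(0)$ is semi-equicontinuous, with $\hat x\in B(\mathcal O_{\nu_1})^0$. Its depth is less than $k$, because $\widehat{\mathfrak g}^{(k-1)}\subseteq\widehat{\mathfrak n}$.

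By induction choose $\nu$ satisfying (7) for $\mathcal O_{\nu_1}$, and put $\mu=\Psi(0)+\nu$. Proposition 3.2(c) gives the first part of (7). The second follows from $s_{\mathcal O}=s_{\Psi(E)}+s_{\mathcal O_{\nu_1}}$ and, for small $t$,
$$s_{\Psi(E)}(0,x+ty)=\tfrac{t^2}{2}\big((1+tT_y)^{-1}\ell(y),\ell(y)\big).$$

(b) Construct $\widehat G$, $\pi_F$ and $\Psi$ from the minimizer $\mu$, and let $\nu=\mu-\Psi(0)$. As in (a), the induction hypothesis applies to $\mathcal O_\nu$. Define
$$\pi_{\mathcal O,x}=\pi_F\otimes\pi_{\mathcal O_\nu,\hat x},\qquad A_{\mathcal O,x}=A\oplus A_{\mathcal O_\nu,\hat x}.\tag{8}$$
The central element $(t,1)$ acts on the two factors by $e^{it}$ and $e^{-it}$. So (8) is a smooth representation of $G$. It has values in $\mathcal G(A_{\mathcal O,x})$ and the stated Hamiltonian. Its support function is $s_{\Psi(E)}+s_{\mathcal O_\nu}=s_{\mathcal O}$, which determines the momentum set.

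The elements of $\exp\widehat{\mathfrak n}$ act irreducibly on the first factor and by scalars on the second. The second factor is irreducible by induction, so the product is irreducible. ∎

**Corollary 3.4.** *Let $G$ be 1-connected and solvable. The momentum sets of its semibounded representations are exactly the non-empty invariant closed convex semi-equicontinuous subsets of $\mathfrak g'$. In particular, $d\pi(y)=0$ for all semibounded $\pi$ if and only if all semi-equicontinuous orbits annihilate $y$.*

*Proof.* Given such a set $C$ and $x\in B(C)^0$, take $\bigoplus_{\mathcal O\subseteq C}\pi_{\mathcal O,x}$. ∎

For oscillator groups this contains the existence criterion of [NZ13, Thm. 5.9].

**Example 3.5** (Arbitrary derived length). If $\mathfrak g$ is solvable and finite dimensional, then $\mathfrak g^{(1)}$ is nilpotent. By [NZ13, Lemmas 1.3, 1.4], all semibounded representations then annihilate $\mathfrak g^{(3)}$. No such bound exists in infinite dimensions.

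Start with $G_1=\mathbb R$ and $\pi_1(t)=e^{it}$ on $\mathcal K_1=\mathbb C$. Using Lemma 1.2, define Fréchet–Lie groups and irreducible representations by
$$G_{n+1}=\operatorname{Heis}(\mathcal K_n^\infty,2\operatorname{Im}\langle\cdot,\cdot\rangle)\rtimes G_n,\qquad\pi_{n+1}(t,v,g)=e^{it}W(v)\Gamma(\pi_n(g)),$$
on $\mathcal K_{n+1}=\mathcal F(\mathcal K_n)$. Completeness of $\mathcal K_n^\infty$ provides the exponential functions. If $H_{\pi_n}(y)\geq1$, the argument of Proposition 3.2(a) gives $H_{\pi_{n+1}}(t,v,y)\geq t-\|v\|^2$. Inductively, $H_{\pi_n}\geq1$ on an open set.

Let $z_n$ be the central generator with $H_{\pi_n}(z_n)=1$. Suppose that $\mathfrak g_n^{(2n-2)}=\mathbb Rz_n$. Since $z_n$ acts invertibly on $\mathcal K_n^\infty$, the algebra $\mathfrak g_{n+1}^{(2n-1)}$ is the whole Heisenberg ideal, and $\mathfrak g_{n+1}^{(2n)}=\mathbb Rz_{n+1}$. Thus $\pi_n$ is semibounded and $d\pi_n(\mathfrak g_n)$ has derived length $2n-1$.

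**Example 3.6** (Solvability is needed). Let $V=\mathbb R^2\otimes\ell^2$ and $G=\operatorname{Heis}(V,\omega)\rtimes\widetilde{\operatorname{SL}}_2(\mathbb R)$. Let $x$ be the rotation generator with $\omega(xv,v)=\|v\|^2$. The orbit of $(1,0,0)$ consists of the functionals
$$(t,w,y)\mapsto t+\omega(w,v)+\tfrac12\omega(yv,v),\qquad v\in V.$$
They are uniformly bounded below near $x$, so the orbit is semi-equicontinuous.

Suppose that $\pi$ is semibounded with $\pi(t,0,1)=e^{it}$. Averaging the open cone $B(I_\pi)^0$ over the rotations by multiples of $2\pi/3$ shows that $H_\pi(x)$ is bounded on one side. Apply the Stone–von Neumann theorem to $\mathbb R^2\otimes\mathbb R^n$. The restriction of $\pi$ to $\widetilde{\operatorname{SL}}_2(\mathbb R)$ then has the form $\tau^{\otimes n}\otimes\tau_n$, where $\tau$ is metaplectic and $\operatorname{Spec}H_\tau(x)=\frac12+\mathbb N_0$. Hence $H_\pi(x)$ and $H_{\tau_n}(x)$ are bounded below.

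Write $x=x_++x_-$ with $x_\pm$ nilpotent, so that every $sx_++s^{-1}x_-$, $s>0$, is conjugate to $x$. Letting $s\to\infty$ and $s\to0$ gives $H_{\tau_n}(x_\pm)\geq0$. Thus $H_\pi(x)\geq n/2$ for every $n$, which is impossible. So the implication (c)⇒(a) of [NZ13, Thm. 5.9] fails for this Hilbert–Lie group.

## 4 Weyl systems of finite energy

We show that a factorial representation of the Weyl relations with finite energy extends canonically to $\mathcal G(A)$, even when it is not of Fock type.

Let $A$ be injective, positive and selfadjoint on $\mathcal H$. Put $P_n=1_{[1/n,n]}(A)$ and $\mathcal H_n=P_n\mathcal H$. The union $\mathcal H_{\rm fin}=\bigcup_n\mathcal H_n$ is dense in $\mathcal V$.

**Definition 4.1.** A *Weyl system* is a map $\mathsf w:\mathcal H_{\rm fin}\to\operatorname{U}(\mathcal K)$ satisfying the Weyl relations. It is *factorial* if $M=\mathsf w(\mathcal H_{\rm fin})''$ is a factor. It has *finite energy* if the following hold.

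(i) For each $n$ there is an identification $\mathcal K=\mathcal F(\mathcal H_n)\otimes\mathcal K_n$ with $\mathsf w(v)=W(v)\otimes1$ for $v\in\mathcal H_n$.

(ii) For $N_n=d\Gamma(A|_{\mathcal H_n})\otimes1$, the vectors with $\sup_n\|N_n^{1/2}\psi\|<\infty$ are dense.

Assume that $\mathsf w$ has finite energy. The $N_n$ commute and increase. Hence $N=\sup_nN_n$ is selfadjoint, $e^{itN_n}\to e^{itN}$ strongly, and $N-N_n$ acts on the factor $\mathcal K_n$.

For a unit vector $\psi\in\mathcal D(N^{1/2})$, let $\sigma_{\psi,n}$ be the product of the vacuum state on $B(\mathcal F(\mathcal H_n))$ with the state that $\psi$ induces on $B(\mathcal K_n)$. Then
$$\sigma_{\psi,n}(N)=\|N^{1/2}\psi\|^2-\|N_n^{1/2}\psi\|^2\to0.\tag{9}$$
In particular $\inf\operatorname{Spec}N=0$. With the inclusions $j_n:\mathcal F(\mathcal H_n)\to\mathcal F(\mathcal H)$, put
$$\Theta_n(X)=j_n^*Xj_n\otimes1\in M\qquad(X\in B(\mathcal F(\mathcal H))).$$

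**Proposition 4.2.** *Let $\mathsf w$ be factorial and of finite energy.*

(a) *$\mathsf w$ extends to a strongly continuous representation of the Weyl relations over $\mathcal V$.*

(b) *For $X\in\mathcal G(A)$ the strong limit $\Theta(X)=\lim_n\Theta_n(X)$ exists. It defines a homomorphism $\Theta:\mathcal G(A)\to\operatorname{U}(M)$ fixing scalars, with $\Theta(W(v))=\mathsf w(v)$ and $\Theta(\Gamma(e^{itA}))=e^{itN}$.*

(c) *For $X\in\mathcal G(A)$ and $Y\in M'$, we have $\sigma_{\psi,n}(\Theta(X)Y)\to\langle X\Omega,\Omega\rangle\langle Y\psi,\psi\rangle$.*

*Proof.* (a) The usual bound $\|a(v)\psi\|\leq\|A^{-1/2}v\|\,\|N_n^{1/2}\psi\|$ for annihilation operators gives
$$\|(\mathsf w(v)-1)\psi\|\leq2\|A^{-1/2}v\|\,\|N^{1/2}\psi\|+\|v\|\,\|\psi\|\qquad(v\in\mathcal H_{\rm fin}).$$
By the Weyl relations, $\mathsf w$ maps Cauchy sequences of $\mathcal V$ to strong Cauchy sequences.

(b) For $v\in\mathcal V$, the factorization $W(v)=W(P_nv)W(v-P_nv)$ gives
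$$\|\Theta_n(W(v)X)-\mathsf w(P_nv)\Theta_n(X)\|\leq\|X\|\,\|W(P_nv-v)\Omega-\Omega\|\to0.\tag{10}$$
Let $U$ be tame, and let $u\in M$ be a weak cluster point of the contractions
$$u_n=\Theta_n(\Gamma(U))=\Gamma(S_n)\otimes1,\qquad S_n=P_nU|_{\mathcal H_n}.$$
For $v\in\mathcal H_n$ we have $u_n\mathsf w(v)=\Theta_n(W(Uv)\Gamma(U))$. By (10), (a) and the boundedness of $U$ on $\mathcal V$,
$$u\,\mathsf w(v)=\mathsf w(Uv)\,u\qquad(v\in\mathcal V).\tag{11}$$
So $u^*u$ and $uu^*$ are central in $M$, hence scalar.

Tameness gives $1-S_n=A^{1/2}B_nA^{1/2}$ on $\mathcal H_n$, with $\|B_n\|\leq\kappa$. Insert this into
$$1-S_n^{\otimes r}=\sum_{j=1}^rS_n^{\otimes(j-1)}\otimes(1-S_n)\otimes1^{\otimes(r-j)}.$$
We obtain $|\langle(1-u_n)\psi,\psi\rangle|\leq\kappa\|N_n^{1/2}\psi\|^2$. Since $u$ is a contraction,
$$\|(1-u)\psi\|^2\leq2\operatorname{Re}\langle(1-u)\psi,\psi\rangle\leq2\kappa\|N^{1/2}\psi\|^2.\tag{12}$$

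Choose unit vectors $\psi_j$ with $N^{1/2}\psi_j\to0$. Then $u\psi_j-\psi_j\to0$, so both scalars equal $1$ and $u$ is unitary. Relation (11) determines a unitary of $M$ up to a scalar, and the condition $u\psi_j-\psi_j\to0$ fixes that scalar. Hence the cluster point is unique and depends multiplicatively on $U$. Weak convergence of contractions to a unitary is strong. Now (10) and (11) give (b).

(c) Write $X=\zeta W(v)\Gamma(U)$, so that $\Theta(X)Y=\zeta\,\mathsf w(v)Yu$. By (9), (12) and the Cauchy–Schwarz inequality, we may replace $u$ by $1$ in the limit. The operator $\mathsf w(v-P_nv)Y$ acts on $\mathcal K_n$. Therefore
$$\sigma_{\psi,n}(\mathsf w(v)Y)=e^{-\|P_nv\|^2/2}\langle\mathsf w(v-P_nv)Y\psi,\psi\rangle\to e^{-\|v\|^2/2}\langle Y\psi,\psi\rangle.\qquad∎$$

**Remark 4.3.** A Weyl system for $A^{(1)}\oplus A^{(2)}$ is a commuting pair of Weyl systems. It has finite energy if and only if both do, since their energy operators commute and add. If it is factorial, so are both members of the pair. In that case
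$$\Theta(X_1\otimes X_2)=\Theta^{(1)}(X_1)\,\Theta^{(2)}(X_2),$$
because this identity holds for each $\Theta_n$.

## 5 The orbit correspondence

In this section $G$ is 1-connected and solvable. We show that composing $\pi_{\mathcal O,x}$ with the maps $\Theta$ yields all semibounded factor representations.

### 5.1 From Weyl systems to representations

**Proposition 5.1.** *Let $\mathcal O,x,\mu$ be as in Theorem 3.3, and let $\mathsf w$ be a factorial Weyl system of finite energy for $A_{\mathcal O,x}$. Then $\pi_{\mathsf w}=\Theta\circ\pi_{\mathcal O,x}$ is smooth, and*
$$I_{\pi_{\mathsf w}}=\overline{\operatorname{conv}}\,\mathcal O,\qquad H_{\pi_{\mathsf w}}(x)=\mu(x)+N,\qquad\pi_{\mathsf w}(G)''=M.$$
*Moreover, $\pi_{\mathsf w}$ determines $\mathsf w$.*

*Proof.* Let $\psi$ be a unit vector in the range of $1_{[0,R]}(N)$. Since $N_n\leq N$, the normal states $\langle\Theta_n(\cdot)\psi,\psi\rangle$ take the value $1$ on $1_{[0,R]}(d\Gamma(A_{\mathcal O,x}))$. Apply Lemma 1.3 to $\pi_{\mathcal O,x}$. It shows that $\psi$ is smooth for $\pi_{\mathsf w}$, and that its spectral measure for $H_{\pi_{\mathsf w}}(y)$ is supported in $\{r\geq-s_{\mathcal O}(y)\}$. Such vectors are total, so $\pi_{\mathsf w}$ is smooth and $I_{\pi_{\mathsf w}}\subseteq\overline{\operatorname{conv}}\,\mathcal O$.

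The formula for $H_{\pi_{\mathsf w}}(x)$ follows from Proposition 4.2(b). As $\inf\operatorname{Spec}N=0$, the minimum of $x$ on $I_{\pi_{\mathsf w}}$ is $\mu(x)$. Theorem 3.3(a) gives $\mu\in I_{\pi_{\mathsf w}}$, and hence $I_{\pi_{\mathsf w}}=\overline{\operatorname{conv}}\,\mathcal O$.

For the last two claims use induction on the depth, depth $0$ being trivial. By (8) and Remark 4.3,
$$\pi_{\mathsf w}=(\Theta^{(1)}\circ\pi_F)\cdot\pi_{\mathsf w^{(2)}},\qquad\pi_{\mathsf w}(\exp w)=e^{i\mu(w)}\mathsf w^{(1)}(qw)\quad(w\in\mathfrak n).$$
By Proposition 2.6(a), $\mathsf w^{(1)}$ is determined by $\pi_{\mathsf w}$ and has values in $\pi_{\mathsf w}(G)''$. The same then holds for $\Theta^{(1)}\circ\pi_F$, hence for $\pi_{\mathsf w^{(2)}}$, and by induction for $\mathsf w^{(2)}$. ∎

### 5.2 From representations to Weyl systems

Let $(\pi,\mathcal K)$ be a semibounded factor representation whose momentum set $C=I_\pi$ has depth $k>0$. Fix $x\in B(C)^0$ and a minimizer $\mu$ of $x$ on $C$. Put $H=H_\pi(x)$ and $\mathfrak n=\mathfrak g^{(k-1)}$, and use the constructions of Sections 2 and 3.1.

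**Lemma 5.2.** *The algebra $M=\pi(\exp\mathfrak n)''$ is a factor. It is generated by a Weyl system $\mathsf w$ of finite energy for $A$ with*
$$\pi(\exp w)=e^{i\mu(w)}\mathsf w(qw)\qquad(w\in\mathfrak n).\tag{13}$$
*For each $n$ we have $H=N_n+1\otimes H_n$ with $H_n\geq m$.*

*Proof.* **Step 1: $M$ is a factor.** The Borchers–Arveson theorem ([BR87, Thm. 3.2.46]) implies that a unitary one-parameter group with generator bounded below acts by inner automorphisms on any von Neumann algebra that it normalizes. Hence a central element $Z$ of $M$ commutes with $\pi(\exp\mathbb Ry)$ for $y\in B(C)^0$. The identity
$$\langle Z\,d\pi(y)\psi,\psi'\rangle+\langle Z\psi,d\pi(y)\psi'\rangle=0\qquad(\psi,\psi'\in\mathcal K^\infty)$$
extends by linearity to all $y\in\mathfrak g$. So $\langle Z\pi(g)\psi,\pi(g)\psi'\rangle$ is constant in $g$. Thus $Z$ is central in $\pi(G)''$ and is scalar.

**Step 2: construction of $\mathsf w$.** For $v,w\in\mathfrak n$, Lemma 2.2(a) gives $H_\pi(\operatorname{Ad}(\exp tv)w)=H_\pi(w)+t\omega(v,w)$. Differentiating $\pi(\exp tv)\pi(\exp tw)$ on $\mathcal K^\infty$ then yields
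$$\pi(\exp v)\pi(\exp w)=e^{i\omega(v,w)/2}\pi(\exp(v+w)).$$
For $w\in[x,\mathfrak n]$, Lemma 2.2(c) reads
$$\lambda(w)^2\leq2(\lambda(x)-m)|\eta w|^2\qquad(\lambda\in C).\tag{14}$$
So $\pm H_\pi(w)\leq|\eta w|\Lambda$, where $\Lambda=H-m+1$. Arguing as in (2), and using $\eta[x,w]=qw$, we get
$$\|H_\pi(w)\psi\|\leq(|\eta w|+|qw|)\,\|\Lambda^{3/2}\psi\|\qquad(w\in[x,\mathfrak n],\ \psi\in\mathcal K^\infty).$$
Here $|\eta w|+|qw|$ is the norm of $qw$ in $\mathcal V$.

By Proposition 2.6(a), $qw\mapsto\pi(\exp w)$ extends from $q[x,\mathfrak n]$ to a strongly continuous map $\mathsf w:\mathcal V\to\operatorname{U}(M)$ satisfying the Weyl relations. Likewise $(qw,\psi)\mapsto H_\pi(w)\psi$ extends to a continuous real bilinear map $(v,\psi)\mapsto\phi(v)\psi$ from $\mathcal V\times\mathcal K^\infty$ to $\mathcal K$. Passing to the limit in (3) gives $\frac d{dt}\mathsf w(tv)\psi=i\,\mathsf w(tv)\phi(v)\psi$.

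For arbitrary $w\in\mathfrak n$, the one-parameter group $\pi(\exp tw)\mathsf w(-tqw)$ is central in $M$, hence equals $e^{it\chi(w)}$ for some $\chi(w)\in\mathbb R$. So $H_\pi(w)=\chi(w)+\phi(qw)$ on $\mathcal K^\infty$. Taking limits in (14) gives
$$(\lambda(w)-\chi(w))^2\leq2(\lambda(x)-m)|\eta w|^2$$
for the momentum $\lambda$ of every smooth unit vector. This condition is closed and convex, so it holds on $C$. Taking $\lambda=\mu$ gives $\chi(w)=\mu(w)$, which proves (13). From (6) and (13) we obtain
$$\pi(g)\mathsf w(v)\pi(g)^{-1}=\mathsf w(b(g))\,\mathsf w(U(g)v)\,\mathsf w(b(g))^{-1}.\tag{15}$$

**Step 3: finite energy.** This is the classical vacuum argument (cf. [Ch68], [Ze14]). By (15), $e^{itH}\mathsf w(v)e^{-itH}=\mathsf w(e^{itA}v)$. Let $\mathcal K'\neq0$ be a closed subspace invariant under $\mathsf w(\mathcal H_n)$ and $e^{i\mathbb RH}$, and let $m'=\inf\operatorname{Spec}H|_{\mathcal K'}$. Choose a unit vector $\psi\in\mathcal K'$ with spectral support in $[m',m'+\frac1{2n}]$. It is smooth by Lemma 1.2.

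The operator $a(v)=\frac12(\phi(iv)-i\phi(v))$ is antilinear in $v\in\mathcal H_n$, and $a(v)\psi\in\mathcal K'$. The right side of $e^{itH}a(v)\psi=a(e^{itA}v)e^{itH}\psi$ extends to an entire function of $t$. At $t=-is$, $s>0$, this gives
$$e^{sm'}\|a(v)\psi\|\leq\|e^{sH}a(v)\psi\|=\|a(e^{-sA}v)e^{sH}\psi\|\leq\text{const}\cdot e^{s(m'-1/(2n))}.$$
Hence $a(v)\psi=0$. By the Weyl relations, $f(t)=\langle\mathsf w(tv)\psi,\psi\rangle$ then satisfies $f'=-t\|v\|^2f$. So $f(1)=e^{-\|v\|^2/2}$, and $\psi$ generates a Fock representation of $\mathcal H_n$.

The closed span of all Fock subrepresentations of $\mathsf w|_{\mathcal H_n}$ is invariant under $e^{itH}$. By what we just proved, its orthogonal complement is zero. This gives condition (i) of Definition 4.1.

The groups $e^{itH}$ and $e^{itN_n}$ induce the same automorphisms of $B(\mathcal F(\mathcal H_n))\otimes1$. So $H=N_n+1\otimes H_n$, and restriction to $\Omega\otimes\mathcal K_n$ shows that $H_n\geq m$. Thus $N_n\leq H-m$, which gives (ii). ∎

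**Lemma 5.3.** *There is a semibounded factor representation $\pi_2:\widehat G\to\operatorname{U}(M')$ with*
$$\pi(g)=\Theta(\pi_F(t,g))\,\pi_2(t,g).$$
*It satisfies $\Psi(0)+I_{\pi_2}\subseteq I_\pi$, and all elements of $I_{\pi_2}$ agree with $\mu-\Psi(0)$ on $\widehat{\mathfrak n}$.*

*Proof.* By (11) and (15), the operators $\pi_2(t,g)$ defined by this formula lie in $M'$. They therefore form a representation. A central element of $\pi_2(\widehat G)''$ lies in $\pi(G)''$ and commutes with $M$. It thus commutes with $\pi(G)$ and is scalar.

Let $\psi$ be a unit vector in the range of $P=1_{[m,R]}(H)$. The decomposition $H=N_n+1\otimes H_n$ shows that $\psi\in\mathcal D(N^{1/2})$ and $\sigma_{\psi,n}(P)=1$. By Proposition 4.2(c),
$$\sigma_{\psi,n}(\pi(g))\to\langle\pi_F(t,g)\Omega,\Omega\rangle\,\langle\pi_2(t,g)\psi,\psi\rangle.$$
The limit is smooth by Lemma 1.3. Its first factor is $e^{it-\|b(g)\|^2/2}$, which is smooth and has no zeros. So $\psi$ is smooth for $\pi_2$, and $\pi_2$ is smooth.

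Consider the spectral measures of $\Omega$ for $H_{\pi_F}(0,y)$ and of $\psi$ for $H_{\pi_2}(0,y)$. By Lemma 1.3 their convolution is supported in $\{r\geq-s_\pi(y)\}$. The first measure has mean $\Psi(0)(0,y)=0$, so its support contains a point $\leq0$. Hence the second is also supported in $\{r\geq-s_\pi(y)\}$.

Since $\pi_2(t,1)=e^{-it}$, we obtain $s_{\pi_2}(t,y)\leq t+s_\pi(y)$. This proves semiboundedness and the inclusion. The last assertion follows from $\pi_2(\exp(0,w))=e^{i\mu(w)}$ for $w\in\mathfrak n$, which is (13). ∎

### 5.3 Classification

**Theorem 5.4** (Classification Theorem). *Let $G$ be a 1-connected solvable Lie group. The momentum set of every semibounded factor representation of $G$ is the closed convex hull of a single coadjoint orbit.*

*For each semi-equicontinuous orbit $\mathcal O$ and each $x\in B(\mathcal O)^0$, the map $\mathsf w\mapsto\pi_{\mathsf w}$ is a bijection from the factorial Weyl systems of finite energy for $A_{\mathcal O,x}$ onto the smooth factor representations with momentum set $\overline{\operatorname{conv}}\,\mathcal O$. It preserves the generated von Neumann algebra, and it preserves unitary equivalence in both directions.*

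*Proof.* The constructions are natural under unitary equivalence, and $\pi_{\mathcal O,x}$ depends only on $x$ and $\overline{\operatorname{conv}}\,\mathcal O$. By Proposition 5.1 it therefore suffices to show the following: if $\pi$ is a semibounded factor representation and $x\in B(I_\pi)^0$, then $\pi=\Theta\circ\pi_{\mathcal O,x}$ for some orbit and some factorial Weyl system of finite energy.

We use induction on the depth $k$ of $I_\pi$. For $k=0$, $\pi$ is a multiple of a character. For $k>0$, take $\mathsf w$ and $\pi_2$ from Lemmas 5.2 and 5.3. Then $\hat x\in B(I_{\pi_2})^0$, and $I_{\pi_2}$ has depth less than $k$. By induction,
$$\pi_2=\Theta^{(2)}\circ\pi_{\mathcal O_\nu,\hat x}$$
for a Weyl system $\mathsf w^{(2)}$ generating $\pi_2(\widehat G)''$. By Theorem 3.3(a) we may take $\nu$ to be the minimizer of $\hat x$ on $I_{\pi_2}$.

The systems $\mathsf w$ and $\mathsf w^{(2)}$ commute and together generate the factor $\pi(G)''$. By Remark 4.3, the map $\Theta$ of the combined system satisfies
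$$\pi=\Theta\circ(\pi_F\otimes\pi_{\mathcal O_\nu,\hat x}).$$

It remains to identify this tensor product. Put $\mu'=\Psi(0)+\nu\in I_\pi$ and $\mathcal O=\mathcal O_{\mu'}$. Then $\mu'|_{\mathfrak n}=\mu|_{\mathfrak n}$. Proposition 3.2(c) gives $\overline{\mathcal O}=\overline{\Psi(E)+\mathcal O_\nu}$, so $\mu'$ is the minimizer of $x$ on $\overline{\operatorname{conv}}\,\mathcal O$.

We have $E\neq0$, since otherwise (13) would make $I_\pi$ constant on $\mathfrak n$. Thus $\mathcal O\subseteq I_\pi$ is not constant on $\mathfrak n$, and its depth is $k$. The construction (8) for $\mathcal O$ therefore uses the same $\mathfrak n$, $\pi_F$ and $\nu$. So the tensor product is $\pi_{\mathcal O,x}$. ∎

**Remark 5.5.** (a) Every injective positive selfadjoint operator occurs as $A_{\mathcal O,x}$ for a standard oscillator group in the sense of [NZ13]. So the theorem reduces the semibounded factor representations of all solvable groups to those of oscillator groups. In view of Zellner's wildness result, one cannot expect an explicit list.

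(b) Let $G/Z$ be a quotient by a discrete central subgroup. Since $\Theta$ fixes scalars, all factor representations with momentum set $\overline{\operatorname{conv}}\,\mathcal O$ restrict to the same character of $Z$. The classification for $G/Z$ is obtained by keeping the orbits for which this character is trivial.

A *ground state* for $x$ is an eigenvector of $H_\pi(x)$ for the infimum of its spectrum.

**Theorem 5.6** (Orbit Correspondence). *Let $G$ be a 1-connected solvable Lie group.*

(a) *The map $\overline{\mathcal O}\mapsto\overline{\operatorname{conv}}\,\mathcal O$ is a bijection from the closures of semi-equicontinuous coadjoint orbits onto the momentum sets of irreducible semibounded representations.*

(b) *For such an orbit and $x\in B(\mathcal O)^0$, the representation $\pi_{\mathcal O,x}$ is, up to equivalence, the only irreducible smooth representation with momentum set $\overline{\operatorname{conv}}\,\mathcal O$ that has a ground state for $x$.*

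(c) *If the lowest eigenvalue of $H_{\pi_{\mathcal O,x}}(x)$ is isolated in the spectrum, every irreducible smooth representation with this momentum set is equivalent to $\pi_{\mathcal O,x}$. Otherwise there are at least continuum many inequivalent ones.*

*Proof.* (a) The map is well defined by Theorem 3.3(b), injective by Theorem 3.3(a), and surjective by Theorem 5.4.

(b) By Proposition 5.1, the ground states of $\pi_{\mathsf w}$ are the non-zero vectors in $\ker N=\bigcap_n\ker N_n$. These are the Fock vacua of $\mathsf w$. An irreducible $\mathsf w$ has one exactly when it is the Fock system, and then $\pi_{\mathsf w}\cong\pi_{\mathcal O,x}$.

(c) Write $A=A_{\mathcal O,x}$. The eigenvalue is isolated if and only if $A\geq\delta$ for some $\delta>0$. In that case every Weyl system of finite energy satisfies
$$0\in\operatorname{Spec}N\subseteq\{0\}\cup[\delta,\infty).$$
So $\ker N\neq0$, and (b) applies.

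Otherwise we use coherent infrared representations, as in [Ro70]. Choose $h\notin\mathcal D(A^{-1/2})$. For $s\in\mathbb R$ and $v\in\mathcal H_{\rm fin}$ put
$$\theta(v)=2\operatorname{Im}\langle A^{-1/2}v,h\rangle,\qquad\mathsf w_s(v)=e^{is\theta(v)}W(v).$$
These Weyl systems are irreducible. On $\mathcal H_n$ we have $\mathsf w_s(v)=W(-sh_n)W(v)W(sh_n)$, where $h_n=A^{-1/2}P_nh$. For $e\in\mathcal H_{\rm fin}$ this gives
$$\|N_n^{1/2}W(e)\Omega\|=\|P_n(A^{1/2}e+sh)\|,$$
which is bounded in $n$. So each $\mathsf w_s$ has finite energy.

The functional $\theta$ is unbounded. For every $r\in\mathbb R$ there are therefore $v_j\to0$ in $\mathcal H$ with $\theta(v_j)=r$, and then $\mathsf w_s(v_j)\to e^{isr}$ strongly. Hence the $\mathsf w_s$ are pairwise inequivalent. By Theorem 5.4, so are the irreducible representations $\pi_{\mathsf w_s}$. ∎
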